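# Arbitrary angular velocities and vortex patterns in two-dimensional driven superlattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a square lattice of Gaussian wells, whose depths are modulated at a single frequency, can give classical particles any prescribed mean angular velocity. Earlier simulations of this system found a few locked rational values. For every well width and every damping, a cluster of nine wells near a high-order parametric resonance has an attractor whose angular velocity can be set to any real number. An array of clusters realizes any bounded pattern of such values, periodic or not. For strongly overlapping wells, the drive can be chosen so that the attractors capture almost every initial condition, which fixes the net rotational current exactly. In that regime any closed curve can also be approximated by a stable periodic orbit. All results concern the noise-free dynamics.

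***Introduction.—*** An unbiased periodic drive can produce steady currents in a lattice once the symmetries that reverse them are broken [1,2]. In two dimensions this ratchet principle extends from translation to rotation. Denisov *et al.* [3] identified the symmetries that forbid a rotational current, and rotation has also been obtained from colored noise and from specially shaped potentials [4,5]. A symmetry argument, however, only says when a current may be nonzero. It does not say which values can be reached.

The closest work on that question is by Mukhopadhyay and Schmelcher [6]. They simulated a lattice of Gaussian wells with phase-shifted depth modulation. In separate windows of the driving amplitude they found closed orbits with mean angular velocities such as $1/3$, $3/5$ and $-1$. By reading these values off a bifurcation diagram, they assembled a periodic pattern of four vortices. Recent experiments on colloids in modulated optical potentials also find rational plateaus, both in transport [7] and in the rotation of a ring-shaped cluster [8]. To our knowledge it has remained open whether fixed wells, modulated at one frequency, can produce an angular velocity chosen in advance, and whether they can impose it on a whole ensemble.

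Here we answer both questions within the model of Ref. [6]. Theorem 1 realizes every real angular velocity, in every bounded spatial pattern, for all widths and dampings. Theorem 2 makes these vortices attract almost all initial conditions when the wells overlap strongly. Theorem 3 realizes every rational value on a stable closed orbit of prescribed shape. Our main mechanism is a parametric resonance of the two modes of one well, with a delay between them. Coupling such modes by modulation [9] and stabilizing chiral parametric modes by a nonlinearity [10] are known ideas. Designing a potential around prescribed trajectories has a precedent in Tao's work on static potentials in high dimensions [11].

***Setup.—*** In the dimensionless units of Ref. [6], and without noise, each particle obeys

$$
\ddot{\mathbf r}+\gamma\dot{\mathbf r}=-\nabla U,\qquad
U=\sum_{\mathbf R\in\mathbb Z^2}V_{\mathbf R}\,[\cos(t+\phi_{\mathbf R})-1]\,e^{-\alpha|\mathbf r-\mathbf R|^2}. \tag{1}
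$$

The period is $T=2\pi$, and Ref. [6] uses $\alpha=3$, $\gamma=0.1$. A *drive* is a choice of phases $\phi_{\mathbf R}$ and bounded amplitudes $V_{\mathbf R}\ge0$. Empty sites are allowed, as in that work. With $\mathbf v=\dot{\mathbf r}$, the angular velocity and its mean are

$$
\Omega=\frac{\mathbf v\times\dot{\mathbf v}}{|\mathbf v|^2},\qquad
\bar\Omega=\lim_{t\to\infty}\frac1t\int_0^t\Omega\,dt'. \tag{2}
$$

Solutions of Eq. (1) are analytic, so $\Omega$ extends continuously through isolated zeros of $\mathbf v$. The rotational current $J_\Omega$ is the ensemble average of $\bar\Omega$. A closed orbit of period $\eta T$ and turning number $\tau$ has $\bar\Omega=\tau/\eta$.

We write $\langle\cdot\rangle$ for the average over $[0,T]$ and $\mathcal P$ for the period map. A function of the form $f_0+f_1\cos t+f_2\sin t$ is called *monochromatic*. Closeness of potentials is meant in $C^3$. The rescaling $\mathbf r\to c\,\mathbf r$, $U\to c^2U$ preserves the equation of motion and $\Omega$. We use three standard facts.

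(i) Suppose a smooth map, not necessarily invertible, rotates an invariant circle and contracts the normal directions. Then every $C^2$-close map has a $C^2$-close invariant circle, which depends continuously on the map and attracts a fixed neighborhood [12].

(ii) The rotation number $\rho$ of a circle homeomorphism is continuous in the map. If $\rho$ is irrational, there is a unique invariant probability measure, and it has no atoms [13].

(iii) The trace $\Delta$ of the monodromy matrix of $\ddot w+(a-b\cos t)w=0$ has only real simple zeros as a function of $a$. It has one critical point between consecutive zeros and none elsewhere [14].

***Rotation from parametric resonance.—*** We first need an undamped motion that oscillates many times per period. Let

$$
Q(t)=\lambda^2\sin^2\tfrac t2-\gamma\lambda\cos^2\tfrac t2\equiv a-b\cos t,
$$

and consider the damped Mathieu equation and its adjoint,

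$$
\ddot u+\gamma\dot u+Qu=0,\qquad \ddot{\tilde u}-\gamma\dot{\tilde u}+Q\tilde u=0. \tag{3}
$$

**Lemma 1.** *For each $\gamma>0$ there is a sequence $\lambda\to\infty$ along which Eqs. (3) have $T$-periodic solutions with*

$$
\tilde u\dot u-\dot{\tilde u}u+\gamma\tilde uu=1. \tag{4}
$$

*The function $\dot u$ changes sign $2k$ times per period, with $k\sim2\lambda/\pi$. For a constant $C<0$,*

$$
\begin{aligned}
m\equiv\langle\tilde uu\rangle&\sim\frac{C\ln\lambda}{2\pi\lambda}, &
\langle\tilde uu\sin^2\tfrac t2\rangle&\sim\frac{C}{\pi\lambda},\\
\langle\tilde uu^3\sin^2\tfrac t2\rangle&\sim\frac{3C\langle e^{-\gamma t}\rangle}{8\lambda^2}, &
\langle|\tilde uu^3|\rangle&=O(\lambda^{-3/2}).
\end{aligned} \tag{5}
$$

*Proof.* We use the classical matching at a barrier top [15]. Put $u=e^{-\gamma t/2}w_+$ and $\tilde u=e^{\gamma t/2}w_-$. Both $w_\pm$ solve $\ddot w+Pw=0$ with $P=Q-\gamma^2/4$. Periodicity requires the multipliers $e^{\pm\pi\gamma}$, that is, $\Delta=2\cosh\pi\gamma$. Equation (4) says that the Wronskian is 1.

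Fix a large $L$ and let $I=[L\lambda^{-1/2},\,T-L\lambda^{-1/2}]$. On $I$ write $P^{1/4}w-iP^{-1/4}\dot w=Ze^{i\Theta}$ with $\dot\Theta=P^{1/2}$. Then $\dot Z=(\dot P/4P)\bar Ze^{-2i\Theta}$. One integration by parts shows that $Z$ is constant up to a relative error $O(L^{-2})$.

On the remaining interval, set $\xi=\lambda^{1/2}t$. As $\lambda\to\infty$ the equation becomes Weber's equation $w''+(\xi^2/4-\gamma)w=0$. It has a solution $W$ such that, for $\xi\to+\infty$ [16],

$$
W(\xi)\simeq\sqrt{2\kappa/\xi}\,\cos\omega,\qquad W(-\xi)\simeq\sqrt{2/(\kappa\xi)}\,\sin\omega,
$$

where $\omega=\xi^2/4-\gamma\ln\xi+\text{const}$ and $\kappa=\sqrt{1+e^{2\pi\gamma}}-e^{\pi\gamma}$. Thus $W(\xi)$ and $W(-\xi)$ are in quadrature on both sides of the barrier, and crossing it multiplies their amplitudes by $\kappa$ and $1/\kappa$. In rotated axes of the $Z$ plane the monodromy matrix is therefore

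$$
\mathrm{diag}(\kappa^{-1},\kappa)\,\mathcal R(\Phi)+o(1).
$$

Here $\mathcal R$ is a rotation, $\Phi\sim4\lambda$ is continuous in $\lambda$, and $o(1)$ refers to $\lambda\to\infty$ followed by $L\to\infty$.

The trace is $2\sqrt{1+e^{2\pi\gamma}}\cos\Phi+o(1)$, and the prefactor exceeds $2\cosh\pi\gamma$. Hence $\Delta$ takes the required value at arbitrarily large $\lambda$, with $\sin\Phi$ bounded away from zero and of either sign. Let $L$ grow slowly along such a sequence. The limiting matrix is not symmetric, so its eigenvectors $Z_\pm$ are not orthogonal. Normalize them by $|Z_+|=1$ and $\mathrm{Im}(\bar Z_+Z_-)=1$, the latter being the Wronskian. Then $C=\mathrm{Re}(\bar Z_+Z_-)\neq0$. Reversing $\Phi$ mirrors the matrix and reverses $C$, so we can take $C<0$.

On $I$ we have $P\sim\lambda^2\sin^2\frac t2$. The averages over $\Theta$ of $\tilde uu=w_+w_-$ and $\tilde uu^3=e^{-\gamma t}w_+^3w_-$ are asymptotically $\frac12CP^{-1/2}$ and $\frac38Ce^{-\gamma t}P^{-1}$. The oscillating terms drop out on integration by parts. The same estimates with fixed $L$ give $|w_\pm|\le\text{const}\,(\lambda+\lambda^2\sin^2\frac t2)^{-1/4}$ on the whole period. This gives the last relation in Eq. (5) and makes the complement of $I$ negligible in the others, which follow by integration. Finally, $u$ has $\sim4\lambda/\pi$ zeros per period. They interlace with those of $\dot u$ where $Q>0$, and $\dot u$ has at most one zero where $Q<0$. ∎

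We now delay one mode against the other and add a weak force:

$$
\ddot{\mathbf r}+\gamma\dot{\mathbf r}+H_\varphi\mathbf r=\epsilon\,\mathbf f(\mathbf r,t)+O(\epsilon^2),\qquad
H_\varphi=\mathrm{diag}\big(Q(t+\varphi),\,Q(t-\varphi)\big). \tag{6}
$$

Write $u_{1,2}=u(t\pm\varphi)$, and likewise for $\tilde u$. At $\epsilon=0$ every solution tends to $\mathbf r_A=(A_1u_1,A_2u_2)$ for some $A\in\mathbb R^2$.

Take $\varphi>0$ with $2\varphi$ smaller than the spacing of the zeros of $\dot u$. Then $\dot u_1$ and $\dot u_2$ have no common zero, and whenever $\dot u_1$ changes sign, $\dot u_2$ still has the old sign. All $2k$ crossings of the $v_y$ axis thus have the same orientation. For $A_1A_2\ne0$ the velocity winds $k\,\mathrm{sgn}(A_1A_2)$ times per period.

***Control of the angular velocity.—*** To interpolate between $-k$ and $k$, we let $A$ circulate slowly and control the time it spends in each quadrant. For a general solution define $A_1=\tilde u_1\dot x-\dot{\tilde u}_1x+\gamma\tilde u_1x$, and similarly $A_2$ from $y$. Equation (3) gives $\dot A_i=\epsilon\tilde u_if_i+O(\epsilon^2)$, so the averaged field [17] is

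$$
F_i(A)=\langle\tilde u_i\,f_i(\mathbf r_A,t)\rangle .
$$

We aim for the field

$$
F^{s,\nu}(A)=\nu G_sA+\Gamma(|A|)A,\qquad
G_s=\frac1{\sqrt{1-s^2}}\begin{pmatrix}s&-1\\1&-s\end{pmatrix}, \tag{7}
$$

with $(s,\nu)\in\mathcal B=[-\frac12,\frac12]\times[1,2]$. We call a smooth $\Gamma$ *admissible* if it is positive below some $R_0$, negative above it, and has $\Gamma'<0$ on $[R_0/2,2R_0]$.

Put $s=\cos\chi$ and $A=R\,(\cos\theta,\cos(\theta-\chi))$. The flow of Eq. (7) becomes $\dot\theta=\nu$, $\dot R=\Gamma(|A|)R$, with $\frac12\le|A|^2/R^2\le\frac32$. The annulus $\sqrt{2/3}\le R/R_0\le\sqrt2$ attracts every $A\ne0$. In it $\Gamma'<0$, so the return map contracts $\ln R$. There is therefore a unique hyperbolic limit cycle, which attracts every $A\neq0$. On it the time average of $\mathrm{sgn}(A_1A_2)$ is $1-2\chi/\pi=\frac2\pi\arcsin s$.

**Lemma 2.** *Fix an admissible $\Gamma$ and $\delta>0$. Consider a continuous family of Eqs. (6), indexed by $\mathcal B$, whose averaged fields are $C^2$-close to $F^{s,\nu}$ near its cycle, within a tolerance depending only on $\Gamma$ and $\delta$. For each small $\epsilon$ there is an irrational $\rho_*$ such that every lattice potential close enough, after rescaling, to a member of the family has the following properties.*

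*(a) $\mathcal P$ has an attracting invariant circle. Its rotation number satisfies $\rho<\rho_*$ if $\nu=1$ and $\rho>\rho_*$ if $\nu=2$.*

*(b) In its basin, all limit points of the running average of $\Omega$ lie within $k\delta$ of*

$$
\frac{2k}{\pi}\arcsin s. \tag{8}
$$

*(c) If $\rho=\rho_*$, then $\bar\Omega$ exists and is the same throughout the basin. The limit points for nearby potentials tend to this value as the perturbation tends to zero.*

*Proof.* (a) Let $B\in\mathbb R^2$ be the amplitudes of the decaying Floquet solutions. The period map is smooth and has the form

$$
A'=A+\epsilon TF(A)+O(\epsilon|B|+\epsilon^2),\qquad B'=e^{-\gamma T}B+O(\epsilon).
$$

After $j$ steps, $B$ and its first two derivatives with respect to the initial data are $O(e^{-\gamma Tj}+\epsilon)$. The first equation is then an Euler scheme for $F$ with total error $O(\epsilon)$, also after differentiation. Hence, for $n=\lfloor1/\epsilon T\rfloor$,

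$$
\mathcal P^n(A,B)\to(\Phi_F(A),0)\quad\text{in }C^2\text{ as }\epsilon\to0, \tag{9}
$$

where $\Phi_F$ is the time-one map of $F$.

The field $F$ has a hyperbolic cycle near that of $F^{s,\nu}$, with frequency $\nu_F$ near $\nu$. By fact (i), $\mathcal P^n$ has an attracting circle close to it. The image of this circle under $\mathcal P$ is a nearby $\mathcal P^n$-invariant circle, so it is the same circle. Let $\theta$ now denote the uniformly advancing phase of the cycle of $F$. Each period advances it by $\epsilon T(\nu_F+o(1))$. Thus $\rho/\epsilon$ is close to $\nu$, and any irrational $\rho_*$ near $3\epsilon/2$ works.

(b) Let $\Lambda(X)=T^{-1}\int_0^T\Omega\,dt$ for the trajectory starting at $X$. On the circle the velocity is $C^2$-close, as a function of $(\theta,t)$, to $(A_1(\theta)\dot u_1,A_2(\theta)\dot u_2)$.

At each $\theta$ one of $A_1,A_2$ is nonzero. The first three derivatives of $u$ never vanish together, because $Q$ has simple zeros. By Rolle's theorem, for every trajectory near the circle, $[0,T]$ splits into boundedly many intervals on each of which one component of $\mathbf v$ has at most two zeros. On such an interval $|\int\Omega\,dt|\le3\pi$. So $\Lambda$ is bounded near the circle, uniformly for small $\epsilon$.

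Outside arbitrarily short arcs around the four points where $A_1A_2=0$, we have $\Lambda=k\,\mathrm{sgn}(A_1A_2)+o(1)$. Since $\theta$ advances in small, asymptotically equal steps, orbits visit each arc in proportion to its length, up to $o(1)$. This proves (b).

(c) We claim that $\mathbf v$ vanishes at only finitely many $(\theta,t)$. Any zero lies near a point with $A_1=\dot u_2=0$, or with the indices exchanged. At such a point $\partial_\theta v_x\neq0$. So $v_x=0$ defines a curve $\theta(t)$ that is $C^2$-close to a constant. Along it $v_y$ is $C^2$-close to $A_2\dot u_2$ and has at most two zeros. This proves the claim. Consequently $\Lambda$ is jointly continuous in $X$ and the potential at all but finitely many points of the circle.

Suppose $\rho=\rho_*$, and let $\mu$ be the measure from fact (ii). Take potentials converging to the given one, possibly all equal to it. Take orbit segments of these potentials that grow in length and approach the circle. Every weak limit of their empirical measures is invariant, and hence equals $\mu$. Since $\Lambda$ is bounded and its discontinuities are $\mu$-null, the averages of $\Lambda$ along the segments converge to $\int\Lambda\,d\mu$. ∎

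It remains to produce the field (7) from a potential. A symmetric correction $\epsilon H'(t)$ to the Hessian contributes $MA$ to $F$, where $M_{ij}=-\langle\tilde u_iH'_{ij}u_j\rangle$. The delay allows $M$ to be nonsymmetric. Take

$$
H'_{12}=h(\cos t-\zeta),\qquad h>0, \tag{10}
$$

and fix $\zeta$ by the condition $M_{12}+M_{21}=0$. As $\varphi\to0$, Eq. (5) gives

$$
\zeta\to\frac{\langle\tilde uu\cos t\rangle}{m}=1-\frac{4+o(1)}{\ln\lambda},
$$

so $0<\zeta<1$ for large $\lambda$ and small $\varphi$. By Eq. (4),

$$
\tilde u_2u_1-\tilde u_1u_2=2\varphi(1-\gamma\tilde uu)+O(\varphi^3),
$$

while $\langle H'_{12}\tilde uu\rangle=O(h\varphi^2)$. Therefore

$$
M_{21}=-M_{12}=h\,[\zeta\varphi+O(\varphi^3)],
$$

which takes any positive value as $h$ varies.

***Arbitrary vortex patterns.—*** We can now state the first main result. It includes the parameters $\alpha=3$, $\gamma=0.1$ of Ref. [6].

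**Theorem 1.** *Let $\alpha,\gamma,K>0$. There is an integer $\mathcal L$ with the following property. For every real pattern $(\Omega_j)_{j\in\mathbb Z^2}$ with $|\Omega_j|\le K$, there is a drive with nine occupied sites around each point $\mathcal Lj$ such that cluster $j$ carries an attractor, and every trajectory in its basin has exactly $\bar\Omega=\Omega_j$. A periodic pattern can be realized by a periodic drive.*

*Proof.* *One cluster.* Choose an integer $d$ with $\beta=2\alpha d^2-1>1$. For $\alpha=3$ we can take $d=1$. Occupy the sites $d\{-1,0,1\}^2$ and drive opposite wells identically, so that $U$ is even.

At the origin, the central well contributes $q_0\mathbb 1$ to the Hessian, where $q_0=p_0(1-\cos t)$ and $p_0=2\alpha V_0$. A pair at $\pm\mathbf R$ contributes

$$
q(t)\,(\mathbb 1-2\alpha\mathbf R\mathbf R^{\mathsf T}),\qquad
q=4\alpha e^{-\alpha|\mathbf R|^2}V_{\mathbf R}[1-\cos(t+\phi_{\mathbf R})].
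$$

Give the two axial pairs $q_{x,y}=p\,[1+\cos(t\pm\psi)]$. Then $H_{11}=q_0-\beta q_x+q_y$ and $H_{22}=q_0+q_x-\beta q_y$. This Hessian equals $H_\varphi$ if

$$
p_0-(\beta-1)p=a,\qquad p_0+(\beta-1)p\cos\psi=b\cos\varphi,\qquad(\beta+1)p\sin\psi=b\sin\varphi .
$$

At $\varphi=0$ a solution is $\psi=0$, $p_0=\lambda^2/2$, $p=\gamma\lambda/[2(\beta-1)]$. The Jacobian is nonsingular there, so a solution with positive amplitudes exists for small $\varphi$.

Give the diagonal pairs $\pm d(1,1)$ and $\pm d(1,-1)$ the drives $q_\pm=\epsilon p_\pm(1\mp\cos t)$. They produce

$$
H'_{12}=2\alpha d^2\,[(p_++p_-)\cos t-(p_+-p_-)].
$$

Since $|\zeta|<1$, this realizes Eq. (10) with $p_\pm>0$.

Two further corrections of order $\epsilon$ set the diagonal of $M$. At $\varphi=0$, changing $p_0$ shifts $M_{11}+M_{22}$ in proportion to $\langle\tilde uu(1-\cos t)\rangle$. Changing the two axial amplitudes in opposite directions shifts $M_{11}-M_{22}$ in proportion to $\langle\tilde uu(1+\cos t)\rangle$. Both averages are nonzero by Eq. (5), so the two controls remain independent for small $\varphi$. We can thus set $M=\mathbb 1+\nu G_s$, with amplitudes continuous in $(s,\nu)$.

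Measuring lengths in units of $\sqrt\epsilon$ brings the motion into the form (6), with the cubic force included in $\mathbf f$. The central well contributes $\alpha q_0|\mathbf r|^2\mathbf r$. At $\varphi=0$, Eq. (5) shows that its average tends to $-c|A|^2A$ as $\lambda\to\infty$, where $c=\frac38\alpha|C|\langle e^{-\gamma t}\rangle>0$. The axial wells have amplitudes $O(\lambda)$ and contribute only $O(\lambda^{-1/2})$. Lemma 2 therefore applies with $\Gamma=1-cR^2$ and $\delta=1/12$. We choose first $\lambda$ large, with $k>4K$, then $\varphi$ small, and then $\epsilon$ small.

*Exact tuning.* Give cluster $j$ its own parameters $(s_j,\nu_j)$. Choose $\mathcal L$ so large that the tails of the other clusters are within the tolerance of Lemma 2. The parameter set $\mathcal K=\mathcal B^{\mathbb Z^2}$ is compact, convex and metrizable in the product topology. The potential near each cluster depends continuously on the point of $\mathcal K$, and so does its rotation number $\rho_j$.

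On the closed set where $\rho_j=\rho_*$, the function $\bar\Omega_j-\frac{2k}\pi\arcsin s_j$ is continuous and bounded by $k/12$. Extend it to $\mathcal K$ with the same bound by Tietze's theorem. This defines a continuous extension $\hat\Omega_j$ of $\bar\Omega_j$. It satisfies $\hat\Omega_j\ge k/4>K$ at $s_j=\frac12$ and $\hat\Omega_j<-K$ at $s_j=-\frac12$. Consider the map

$$
s_j\mapsto s_j-(\hat\Omega_j-\Omega_j),\qquad \nu_j\mapsto\nu_j-(\rho_j-\rho_*),
$$

with each coordinate clipped to its interval. It has a fixed point by the Schauder–Tychonoff theorem. On every face of $\mathcal K$ the corresponding displacement points strictly inward, so all displacements vanish at the fixed point. Hence $\rho_j=\rho_*$ and $\bar\Omega_j=\Omega_j$ for all $j$. For a periodic pattern, apply the same argument to the finitely many clusters of one unit cell. ∎

Equation (8) serves as a design rule. The central amplitude $V_0\sim\pi^2k^2/(16\alpha)$ sets the range, and the imbalance of the axial wells sets $s$ and hence $\bar\Omega$. By Lemma 2(c), small errors in the drive cause only small errors in the angular velocity.

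***Capture of the whole ensemble.—*** The attractors of Theorem 1 may coexist with others. To fix $J_\Omega$ we must also shape the potential far from the vortices, which is possible when the wells overlap strongly.

**Lemma 3.** *Let $U=U_0+U_1\cos t+U_2\sin t$ be smooth, with all derivatives bounded. For any tolerance and all sufficiently small $\alpha$, a rescaled potential of the form (1) approximates $U$ uniformly in $C^3$, up to a constant.*

*Proof.* Let $S=S_0-U_0$, with $S_0$ so large that $S>2|U_1|+2|U_2|+1$. Split the lattice $\ell\mathbb Z^2$ into four square sublattices of spacing $2\ell$. Give them the position-dependent phases

$$
\pm\arccos(2U_1/S),\qquad-\tfrac\pi2\pm\arccos(2U_2/S).
$$

The mean of $S[\cos(t+\phi)-1]$ over these four phases is exactly $U-S_0$. At each site place the well

$$
\frac{\ell^2}{\pi\sigma^2}\,S(\mathbf R)\,[\cos(t+\phi_{\mathbf R})-1]\,e^{-|\mathbf r-\mathbf R|^2/\sigma^2}.
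$$

As $\ell\to0$, the four Riemann sums converge, uniformly with their derivatives, to the convolution of $U-S_0$ with a normalized Gaussian of width $\sigma$. This convolution tends to $U-S_0$ as $\sigma\to0$. Taking $\ell$ as the unit of length gives Eq. (1) with $\alpha=\ell^2/\sigma^2$. ∎

**Theorem 2.** *Let $\gamma,K>0$. For all sufficiently small $\alpha$, the lattice can be divided into equal square plaquettes with the following property. For every pattern with $|\Omega_j|\le K$, there is a drive under which almost every initial condition is captured by the attractor of some plaquette $j$ and has $\bar\Omega=\Omega_j$. In particular, any value of $J_\Omega$ in $[-K,K]$ can be imposed exactly, by one drive, on all ensembles that have a phase-space density.*

*Proof.* Fix a large $\lambda$ with $k>4K$. We build a monochromatic potential in three steps. Each small parameter is chosen after the preceding ones, and all estimates are uniform on $\mathcal B$.

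*Step 1: a well with a single attractor.* Let $g$ be smooth and nondecreasing, with $g(0)=0<g'(0)$, $g=-1$ on $(-\infty,-1]$ and $g=1$ on $[1,\infty)$. Put

$$
U_{\rm in}=\tfrac12\mathbf r\cdot(H_\varphi+\epsilon H')\mathbf r+\epsilon N(|\mathbf r|),\qquad
\nabla N=m^{-1}g(\delta_1\ln|\mathbf r|)\,\mathbf r .
$$

We choose $H'$ so that $M=\nu G_s$, using Eq. (10) and the constant diagonal entries $H'_{ii}=-M_{ii}/m$. At $\varphi=0$ the term $N$ contributes $\Gamma(|A|)A$ to $F$, where

$$
\Gamma(R)=-m^{-1}\big\langle\tilde uu\;g(\delta_1\ln R+\delta_1\ln|u|)\big\rangle .
$$

The function $\ln|u|$ is integrable. So, as a function of $\delta_1\ln R$, $\Gamma$ tends to $-g$ uniformly in $C^1$ as $\delta_1\to0$. It is therefore admissible for small $\delta_1$, and bounded away from zero for small and large $R$.

Since $\nabla N$ is globally Lipschitz, $|F-F^{s,\nu}|\le\text{const}\,\varphi|A|$. The two fields are also $C^2$-close on compact sets. For small $\varphi$, Lemma 2 applies, the origin is a repelling focus of $F$, and the cycle attracts every $A\ne0$.

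The force of $U_{\rm in}$ differs by a bounded $O(\epsilon)$ term from the linear force with Hessian $H_{\rm out}=H_\varphi+\epsilon(H'+m^{-1}\mathbb 1)$. This linear system has the averaged matrix $-\mathbb 1+\nu G_s$, so its propagator is bounded by $\text{const}\,e^{-\epsilon t/2}$. All trajectories therefore end up in a ball whose radius does not depend on $\epsilon$.

On this ball we use Eq. (9). Under the limiting map, any point with $|A|$ above a small fixed value reaches the attracting neighborhood of the circle in boundedly many steps. The same then holds for $\mathcal P^n$. An orbit that avoids this neighborhood must eventually stay near the origin, which is a hyperbolic saddle, and so lies on its stable manifold. That manifold has measure zero. Thus almost every trajectory reaches the circle. This argument survives small perturbations of the potential.

*Step 2: switching off the drive far away.* We connect $H_{\rm out}$ to a static trap through exponentially stable monochromatic linear systems. First scale $H'$ to zero, which keeps the averaged matrix stable. This leaves two uncoupled Mathieu equations. They are stable precisely when $|\Delta|<2\cosh\pi\gamma$, where $\Delta$ is the trace used in Lemma 1. Next set $\varphi$ to zero, which does not change $\Delta$. By fact (iii) we can then move $a$ so that $\Delta$ decreases monotonically to zero, and follow this simple zero down to $b=0$. The endpoint is $a_0\mathbb 1$ with $a_0>0$.

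Parametrize this path smoothly as $H(t;\xi)$, equal to $H_{\rm out}$ for $\xi\le0$ and to $a_0\mathbb 1$ for $\xi\ge1$. Define

$$
U_{\rm cell}=U_{\rm in}+\tfrac12\mathbf r\cdot\big[H(t;\delta_2\ln|\mathbf r|-1)-H_{\rm out}\big]\mathbf r .
$$

With a suitable additive constant in $N$, this equals $\frac12a_0|\mathbf r|^2$ outside a disc.

We use a frozen-coefficient argument in the spirit of Ref. [18]. By compactness, there is an $n_0$ such that every system on the path contracts phase-space norms by a factor $\frac14$ in $n_0$ periods. Start from a state of norm $R$. During these periods $|\mathbf r|\le\text{const}\,R$. The true force then differs from the linear one at $\xi=\delta_2\ln R-1$ by at most

$$
\text{const}\,\big[\delta_2|\mathbf r|\,\big(1+\big|\ln(|\mathbf r|/R)\big|\big)+1\big]\le\text{const}\,(\delta_2R+1).
$$

This bound allows for any additional force of size at most 1. For small $\delta_2$, Gronwall's inequality shows that the norm after $n_0$ periods is at most $R/2+\text{const}$, with a constant independent of $\delta_2$. Every trajectory therefore ends up in a fixed ball. For small $\delta_2$ we have $U_{\rm cell}=U_{\rm in}$ on this ball, and Step 1 applies.

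*Step 3: tiling the plane.* Let $U_{\rm s}=e(x)+e(y)$. Here $e$ is smooth and 1-periodic, has two nondegenerate critical points per period, and equals $\frac12a_0x^2$ near 0. At each minimum $j\in\mathbb Z^2$, replace the harmonic bottom by a copy of $U_{\rm cell}$ with parameters $(s_j,\nu_j)$, shrunk by a factor $\delta_3$. Approximate the result by Lemma 3. The force is then $-\nabla U_{\rm s}$ plus a remainder of size $O(\delta_3)$.

For a small fixed $c_1>0$, the function $E=\frac12|\mathbf v|^2+U_{\rm s}+c_1\mathbf v\cdot\nabla U_{\rm s}$ is bounded below and satisfies

$$
\dot E\le-c_2\big(|\mathbf v|^2+|\nabla U_{\rm s}|^2\big)+O(\delta_3^2),\qquad c_2>0 .
$$

Let $\mathcal N_\varrho$ be the $\varrho$-neighborhood of the rest states at the critical points of $U_{\rm s}$, and fix small radii $\varrho'\ll\varrho$. For small $\delta_3$, $E$ decreases at a definite rate outside $\mathcal N_{\varrho'}$. Every trajectory therefore keeps returning to $\mathcal N_{\varrho'}$.

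An excursion from $\mathcal N_{\varrho'}$ that leaves $\mathcal N_\varrho$ lowers $E$ by a positive amount depending only on $\varrho$. This amount exceeds the variation of $E$ on any component of $\mathcal N_{\varrho'}$, so the excursion ends at a lower critical value of $U_{\rm s}$. There are only finitely many critical values. Each trajectory thus eventually stays in one component of $\mathcal N_\varrho$.

Trajectories that stay near a saddle or a maximum lie on the stable manifold of an unstable hyperbolic periodic orbit, and form a null set. Those that stay near the minimum $j$ obey a small perturbation of the cell equation. By Steps 1 and 2, almost all of them reach the circle of plaquette $j$.

The drive given by Lemma 3 depends continuously on the parameters $(s_j,\nu_j)$. The exact-tuning argument of Theorem 1 therefore applies and gives $\bar\Omega=\Omega_j$ in every plaquette. ∎

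***Closed orbits of any shape.—*** The vortices constructed so far live on invariant tori and periodically reverse their sense of rotation. Rational values can also be obtained on closed orbits, like those of Ref. [6], and their shape can be prescribed.

**Theorem 3.** *Let $\gamma>0$, and let $\mathbf z(t)$ be a smooth curve of period $\eta T$ with $\dot{\mathbf z}\ne0$. For any tolerance and all sufficiently small $\alpha$, some drive has an exponentially stable periodic orbit that, after rescaling, is $C^1$-close to $\mathbf z$. In particular, every rational $\bar\Omega=\tau/\eta$ occurs on a closed orbit, and is unchanged by small errors in the drive.*

*Proof.* After a small perturbation, $\mathbf z$ has only finitely many self-intersections, all of them transversal double points. In a short window around each passage through a crossing, replace $\mathbf z$ by the solution of $\ddot{\mathbf z}+\gamma\dot{\mathbf z}=0$ with the same position and velocity at the crossing, and blend smoothly. This change is small in $C^1$.

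Choose a smooth function $0\le q(t)\le1$ that vanishes near these passages and equals 1 outside the windows. Put

$$
Y(\mathbf r,t)=\tfrac12q(t)\,|\mathbf r-\mathbf z|^2-(\ddot{\mathbf z}+\gamma\dot{\mathbf z})\cdot(\mathbf r-\mathbf z).
$$

In a thin tube around each arc between crossings, choose a smooth function $\vartheta(\mathbf r)$ with $\vartheta(\mathbf z(t))=t$. Define the monochromatic potential

$$
U=Y+\partial_tY\,\sin(t-\vartheta)+\partial_t^2Y\,[1-\cos(t-\vartheta)],
$$

where $Y$ and its derivatives are evaluated at $(\mathbf r,\vartheta(\mathbf r))$. It vanishes near the crossings, so the pieces can be cut off transversally and added.

Since $U(\mathbf r,t)-Y(\mathbf r,t)=O(|t-\vartheta|^3)$, the two functions have the same gradient and Hessian at $\mathbf r=\mathbf z(t)$. Thus $\mathbf z$ is a solution, and its linearization is $\ddot{\boldsymbol\xi}+\gamma\dot{\boldsymbol\xi}+q(t)\boldsymbol\xi=0$. For short windows $q$ is $L^1$-close to 1, so all multipliers lie inside the unit circle. The orbit and its turning number therefore persist under the approximation of Lemma 3 and under further small perturbations. Regular closed curves exist with every turning number $\tau$, which gives every rational value. ∎

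***Conclusions.—*** Single-frequency depth modulation places no restriction on the mean angular velocities that a Gaussian superlattice can support. For any width and damping, nine wells per vortex realize any bounded pattern of real values. With strongly overlapping wells the pattern can govern almost every particle, and closed orbits of any shape become available.

These are existence results, and we have not made the thresholds on the small parameters explicit. The vortices of Theorem 1 are small compared with a well, and the plaquettes of Theorem 2 contain many wells. Whether almost all particles can be captured at every angular velocity for narrow wells, such as $\alpha=3$, remains open. So does the long-time effect of thermal noise, which Ref. [6] studied numerically for its own vortices.

---

[1] P. Reimann, Phys. Rep. **361**, 57 (2002).

[2] S. Denisov, S. Flach, and P. Hänggi, Phys. Rep. **538**, 77 (2014).

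[3] S. Denisov, Y. Zolotaryuk, S. Flach, and O. Yevtushenko, Phys. Rev. Lett. **100**, 224102 (2008).

[4] A. W. Ghosh and S. V. Khare, Phys. Rev. Lett. **84**, 5243 (2000).

[5] H. Tutu and Y. Hoshino, Phys. Rev. E **84**, 061119 (2011).

[6] A. K. Mukhopadhyay and P. Schmelcher, Phys. Rev. B **102**, 094309 (2020); arXiv:2005.14244.

[7] A. P. Stikuts, S. Mishra, A. Ryabov, P. Maass, and P. Tierno, Nat. Commun. **16**, 2966 (2025).

[8] M. Huang, P.-Y. Lai, and X. Ma, arXiv:2606.25538.

[9] M. Frimmer, J. Gieseler, T. Ihn, and L. Novotny, arXiv:1704.02289.

[10] S. Lambert, E. Jaremko, and J. Paulose, arXiv:2602.22513.

[11] T. Tao, arXiv:1707.02389.

[12] M. W. Hirsch, C. C. Pugh, and M. Shub, *Invariant Manifolds* (Springer, 1977); P. W. Bates, K. Lu, and C. Zeng, Mem. Am. Math. Soc. **135**, no. 645 (1998).

[13] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge University Press, 1995), Chap. 11.

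[14] W. Magnus and S. Winkler, *Hill's Equation* (Interscience, 1966).

[15] K. W. Ford, D. L. Hill, M. Wakano, and J. A. Wheeler, Ann. Phys. (N.Y.) **7**, 239 (1959); M. I. Weinstein and J. B. Keller, SIAM J. Appl. Math. **47**, 941 (1987).

[16] *NIST Digital Library of Mathematical Functions*, Sec. 12.14.

[17] N. N. Bogoliubov and Y. A. Mitropolsky, *Asymptotic Methods in the Theory of Non-Linear Oscillations* (Gordon and Breach, 1961).

[18] C. A. Desoer, IEEE Trans. Autom. Control **14**, 780 (1969).
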